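# Short Proofs of the Xu–Raginsky Lower Bounds on Bayes Risk in Decentralized Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the lower bounds of Xu and Raginsky on the Bayes risk in decentralized estimation, with their constants and in their generality. The bounds that convert information into risk come from one change of measure, applied to three test functions. The bounds for noninteractive communication come from one inequality for a single channel use. For interactive protocols, we replace the strong data processing argument by a count of transcripts across a randomly chosen cut. This argument needs a weaker hypothesis than the original one, and it gives the same bound for any number of rounds.

## I. Introduction

### A. Decentralized estimation

A random parameter $W$ governs the samples held by one or more processors. Each processor compresses its samples to $b$ bits and sends them through a possibly noisy channel. An estimator sees only the channel outputs. The least expected distortion that such a system can achieve is its Bayes risk.

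The main result of Xu and Raginsky [1] is a lower bound on this risk, which they state in parts. Their Theorems 1–3 and 5 bound the risk in terms of the information that reaches the estimator. Their Theorems 4 and 6–8 bound that information for a single processor, for independent sample sets, for dependent sample sets, and for interactive protocols. We prove all eight statements under the same numbers, and we use no lemma of [1].

### B. Method of analysis

The proof has three steps.

First, we change measure so that the parameter and the estimate become conditionally independent (Lemma 1). Each centralized bound then follows by substituting a test function. This removes the Neyman–Pearson function, its converse inequalities, and the rate-distortion theory used in [1].

Second, we track the information that the channel has *not yet* delivered (Lemma 2). One channel use reduces it by at most a fraction $\eta$, and by at most $C$ bits. This gives the contraction bound and the capacity bound together, with or without feedback. The noninteractive multi-processor bounds then reduce to the single-processor bound.

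Third, for interactive protocols, we realize the samples so that a random set of processors holds pure noise. Revealing that noise says nothing about $W$. Once it is revealed, only the other processors contribute to the entropy of the transcript. This replaces the Doeblin bound on contraction coefficients, its transfer to the backward channel, and the message-by-message analysis in [1].

### C. Related works

Chen, Guntuboyina and Zhang [2] and Gerchinovitz, Ménard and Stoltz [3] prove bounds like Theorem 1 by passing to a binary experiment and estimating a binary divergence. Esposito, Vandenbroucque and Gastpar [4] treat other information measures by duality, and Esposito [5] develops the Neyman–Pearson approach further. Our Lemma 1 is the elementary half of the Donsker–Varadhan formula [6]. Zhang [7] used such inequalities for Bayesian lower bounds, and Majumdar [8, Theorem 5.1] applied the formula to an exponential of the loss, as we do. The test functions for Theorems 2 and 3 are those behind the Verdú–Han converse [9] and the Shannon lower bound [10].

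The contraction half of Lemma 2 rearranges the recursion of Evans and Schulman [11] and of Polyanskiy and Wu [12]. Its capacity half is the classical feedback converse [13]. The ideas behind Theorems 1–7 are therefore known, and they already yield short proofs of individual parts. Our gain there is in economy: two brief lemmas do all the work, with no binary reduction and no separate arguments for the different networks.

The new argument is the proof of Theorem 8. Splitting a common component off a family of distributions goes back to Doeblin [14]. Balle, Bell, Gascón and Nissim [15] use the same splitting as the "privacy blanket," and condition on which users drew from it. We combine the splitting with the cutset method [13], and we know of no earlier use of this combination to bound the information in a transcript. Multi-round protocols, which [1] leaves open, have been treated by other methods, for example in [16].

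### D. Notation

Logarithms are binary, $r\wedge s=\min\{r,s\}$, $[m]=\{1,\dots,m\}$, and $0\cdot\infty=0$. Spaces are standard Borel. As in [1], suprema that appear under an expectation are taken to be measurable. From information theory we use only the chain rule, nonnegativity, ordinary data processing, and $I(A;B)\le H(B)\le\log k$ for a variable $B$ with at most $k$ values.

## II. Risk bounds for centralized estimation

Let $X$ be an observation and $\ell\ge0$ a distortion function. The Bayes risk is $R_{\rm B}=\inf_\psi \mathbb E[\ell(W,\psi(X))]$. Fix an estimate $\widehat W=\psi(X)$ and write $\hat\ell=\ell(W,\widehat W)$. Also fix $\rho>0$ and an arbitrary random variable $U$ jointly distributed with $(W,X)$. Put

$$
I=I(W;X|U),\qquad L=\mathbb E[\mathcal L_{W|U}(U,\rho)],\qquad 
\mathcal L_{W|U}(u,\rho)=\sup_{w}\mathbb P[\ell(W,w)<\rho\mid U=u].
$$

The bounds below hold for every choice of $U$ and of the free parameters, so they may be optimized over these. A constant $U$ gives the unconditional versions.

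Let $\mathbb P=P_{U,W,X}$ and $\mathbb Q=P_UP_{W|U}P_{X|U}$. We may assume $\mathbb P\ll\mathbb Q$, since otherwise the information density is undefined, $I=\infty$, and there is nothing to prove. The information density is $\imath=\log\frac{d\mathbb P}{d\mathbb Q}(U,W,X)$, and $\mathbb E[\imath]=I$.

**Lemma 1.** *For a measurable function $g\ge0$, let*

$$
G=g(U,W,\widehat W),\qquad M=\mathbb E\Big[\sup_{w'}\mathbb E[g(U,W,w')\mid U]\Big].
$$

*Then*

$$
\mathbb E[2^{-\imath}G]\le M. \tag{1}
$$

*If $I<\infty$ and $\mathbb E[\log G]$ is defined, then*

$$
\mathbb E[\log G]\le I+\log M. \tag{2}
$$

*Proof.* We have $\mathbb E[2^{-\imath}G]=\mathbb E_{\mathbb Q}[G\,\mathbf 1\{d\mathbb P/d\mathbb Q>0\}]\le\mathbb E_{\mathbb Q}[G]$. Under $\mathbb Q$, given $U$, the parameter has law $P_{W|U}$ and is independent of $\widehat W$. Hence $\mathbb E_{\mathbb Q}[G]\le M$. Jensen's inequality turns (1) into (2). ∎

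### A. Mutual information and small ball probability

**Theorem 1.** *If $L<1$, then*

$$
R_{\rm B}\ge\rho\left(1-\frac{I+1}{\log(1/L)}\right).
$$

*Proof.* Assume $I<\infty$ and $L>0$, and take $g=L^{\ell(w,w')/\rho}$. Since $g\le\mathbf 1\{\ell(w,w')<\rho\}+L$, we have $M\le2L$. Thus (2) gives

$$
-\frac{\mathbb E[\hat\ell]}{\rho}\log\frac1L\le I+1-\log\frac1L ,
$$

which is the claim. If $L=0$, use any $L'\in(0,1)$ in its place and let $L'\downarrow0$. ∎

The distortion $\rho\,\mathbf 1\{\ell\ge\rho\}$ has the same value of $L$. Applying the theorem to it gives the corresponding bound on the probability of excess distortion.

### B. Information density and small ball probability

**Theorem 2.** *For every $\gamma>0$,*

$$
R_{\rm B}\ge\rho\big(\mathbb P[\imath<\log\gamma]-\gamma L\big).
$$

*Proof.* Take $g=\mathbf 1\{\ell(w,w')<\rho\}$, so that $M=L$. Pointwise, $G\le\gamma2^{-\imath}G+\mathbf 1\{\imath\ge\log\gamma\}$. By (1),

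$$
\mathbb P[\hat\ell<\rho]\le\gamma L+\mathbb P[\imath\ge\log\gamma].
$$

Now use $\mathbb E[\hat\ell]\ge\rho\,\mathbb P[\hat\ell\ge\rho]$. ∎

### C. Mutual information and differential entropy

**Theorem 3.** *Let $W\in\mathbb R^d$ and $\ell(w,w')=\|w-w'\|^r$, where $r\ge1$ and $\|\cdot\|$ is a norm whose unit ball has volume $V_d$. Put $c=V_d\,\Gamma(1+d/r)$. Whenever $I-h(W|U)$ is defined,*

$$
R_{\rm B}\ge\frac{d}{re}\,c^{-r/d}\,2^{-(I-h(W|U))r/d}.
$$

*Proof.* The bound is zero unless $I<\infty$ and $h(W|U)>-\infty$. So assume both, and let $p(w|u)$ be the conditional density of $W$. Given a finite $R>\mathbb E[\hat\ell]$, put $s=d/(rR)$. Take $g=e^{-s\|w-w'\|^r}/p(w|u)$ where $p>0$, and $g=0$ elsewhere. Then

$$
M\le\int_{\mathbb R^d}e^{-s\|z\|^r}dz=\int_0^\infty e^{-t}\,V_d\,(t/s)^{d/r}\,dt=c\,s^{-d/r}.
$$

Since $s\,\mathbb E[\hat\ell]\le d/r$, inequality (2) gives

$$
h(W|U)-\frac dr\log e\le I+\log c+\frac dr\log\frac{rR}{d}.
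$$

Solve for $R$ and let $R\downarrow\mathbb E[\hat\ell]$. ∎

## III. Contraction of mutual information

The strong data processing constants of a channel $K$ are

$$
\eta(\mu,K)=\sup_{\nu:\,0<D(\nu\|\mu)<\infty}\frac{D(\nu K\|\mu K)}{D(\nu\|\mu)},\qquad \eta(K)=\sup_\mu\eta(\mu,K),
$$

where an empty supremum is $0$. They lie in $[0,1]$. Suppose that $A-B-B'$ is a Markov chain with $P_{B'|B}=K$ and $I(A;B)<\infty$. Applying the definition to $\nu=P_{B|A=a}$ and averaging over $a$ gives

$$
I(A;B')=\mathbb E\big[D(P_{B|A}K\,\|\,P_BK)\big]\le\eta(P_B,K)\,I(A;B). \tag{3}
$$

Now let $K$ be a discrete memoryless channel with capacity $C$, the supremum of its input–output mutual information. A message $Y$ with finitely many values is sent in $T$ uses of $K$. The $t$th input is $Z_t=\varphi_t(Y,V^{t-1})$, where $V^{t-1}$ denotes the earlier outputs. Without feedback, $Z_t$ depends on $Y$ alone. Define

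$$
\eta_T=\begin{cases}1-(1-\eta(K))^T&\text{with feedback},\\ \eta(K^{\otimes T})&\text{without feedback}.\end{cases}
$$

**Lemma 2.** *If $A-Y-V^T$ is a Markov chain, then*

$$
I(A;V^T)\le\min\{\eta_T\,I(A;Y),\ CT\}.
$$

*Proof.* Let $r_t=I(A;Y|V^t)$, so that $r_0=I(A;Y)<\infty$. By the chain rule, $r_0=I(A;Y,V^t)=I(A;V^t)+r_t$.

Given $V^{t-1}$, the input $Z_t$ is a function of $Y$, and $A-Z_t-V_t$ is a Markov chain whose last link is $K$. Apply (3) and data processing under this conditional law, then average:

$$
r_{t-1}-r_t=I(A;V_t|V^{t-1})\le\min\{\eta(K)\,r_{t-1},\ C\}.
$$

Hence $r_T\ge(1-\eta(K))^Tr_0$ and $r_T\ge r_0-CT$. Since $I(A;V^T)=r_0-r_T$, this proves the capacity bound in both cases and the contraction bound with feedback. Without feedback, apply (3) to $A-Z^T-V^T$ and use $I(A;Z^T)\le I(A;Y)$. ∎

## IV. Decentralized estimation: one processor

The processor observes a sample set $X$ and maps it to a message $Y$ with at most $2^b$ values. It transmits $Y$ as in Section III. In [1], $X$ consists of $n$ conditionally i.i.d. samples, but here the joint law of $(W,X)$ may be arbitrary.

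Theorems 1 and 3, with $V^T$ as the observation, reduce the risk bound to the following estimate.

**Theorem 4.** *Let $\eta_*=\eta(P_X,P_{W|X})$. For every quantizer and encoder,*

$$
I(W;V^T)\le\min\big\{\eta_T\,I(W;X),\ \ \eta_*\eta_T\,(H(X)\wedge b),\ \ \eta_*\,CT\big\}.
$$

*Proof.* Lemma 2 with $A=W$ gives the first bound, because $I(W;Y)\le I(W;X)$. For the other two, apply (3) to $V^T-X-W$, and then Lemma 2 with $A=X$:

$$
I(W;V^T)\le\eta_*\,I(X;V^T)\le\eta_*\min\{\eta_T\,I(X;Y),\ CT\}.
$$

Finally, $I(X;Y)\le H(X)\wedge b$. ∎

## V. Decentralized estimation: several processors

Processor $i\in[m]$ holds a sample set $X_{(i)}$. It maps the set to a $b$-bit message and sends the message in $T$ uses of its own independent copy of $K$, without feedback. Write $V_{(i)}$ for its block of outputs. Let $\mathbf X$ and $\mathbf V$ collect all sample sets and all blocks, and let $X_{\mathcal S}$ and $V_{\mathcal S}$ be the subcollections indexed by $\mathcal S\subseteq[m]$.

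The risk $R_{\rm B}$ is now also minimized over the collection $\varphi$ of quantizers and encoders. In this section, $\eta_k=\eta(K^{\otimes k})$.

**Theorem 5.** *For any distortion function,*

$$
R_{\rm B}\ge\inf_\varphi\ \sup_{\mathcal S,\ \rho>0}\ \rho\left(1-\frac{I(W;\mathbf V|X_{\mathcal S})+1}{\log\big(1/\mathbb E[\mathcal L_{W|X_{\mathcal S}}(X_{\mathcal S},\rho)]\big)}\right).
$$

*In the setting of Theorem 3,*

$$
R_{\rm B}\ge\inf_\varphi\ \sup_{\mathcal S}\ \frac{d}{re}\,c^{-r/d}\,2^{-(I(W;\mathbf V|X_{\mathcal S})-h(W|X_{\mathcal S}))r/d}.
$$

*Proof.* For each $\varphi$, apply Theorems 1 and 3 with observation $\mathbf V$ and with $U=X_{\mathcal S}$. ∎

To bound the information terms, note that any $k$ processors together form a single processor with $kb$ bits and $kT$ channel uses.

### A. Conditionally independent sample sets

**Theorem 6.** *Suppose the sample sets are i.i.d. given $W$, and let $\eta_*=\eta(P_{X_{(1)}},P_{W|X_{(1)}})$. Then*

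$$
I(W;\mathbf V)\le\min\big\{\eta_{mT}\,I(W;\mathbf X),\ \ m\eta_T\,I(W;X_{(1)}),\ \ \eta_*\eta_T\,mb,\ \ \eta_*\,mCT\big\}.
$$

*Proof.* The first bound is Theorem 4 for the $m$ processors taken together. Since the blocks are independent given $W$,

$$
I(W;V_{(i)}|V_{[i-1]})\le I(W,V_{[i-1]};V_{(i)})=I(W;V_{(i)}).
$$

Sum over $i$ and apply Theorem 4 to each term to obtain the other three bounds. ∎

### B. Dependent sample sets

**Theorem 7.** *For $\mathcal S\subseteq[m]$, let $k=|\mathcal S^c|$ and*

$$
\eta(\mathcal S)=\sup_x\ \eta\big(P_{X_{\mathcal S^c}|X_{\mathcal S}=x},\ P_{W|X_{\mathcal S^c},X_{\mathcal S}=x}\big).
$$

*For any joint law of $(W,\mathbf X)$,*

$$
I(W;\mathbf V|X_{\mathcal S})\le\min\big\{\eta_{kT}\,I(W;X_{\mathcal S^c}|X_{\mathcal S}),\ \ \eta(\mathcal S)\,\eta_{kT}\,kb,\ \ \eta(\mathcal S)\,kCT\big\}.
$$

*Proof.* Condition on $X_{\mathcal S}=x$. Then $V_{\mathcal S}$ is independent of $(W,V_{\mathcal S^c})$ and can be discarded. Apply Theorem 4, under this conditional law, to the $k$ remaining processors taken together. Then average over $x$. ∎

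The noiseless version in [1] follows from $\eta_{kT}\le1$.

### C. Interactive protocols

Now the channels are noiseless and all messages are public. A protocol runs for finitely many rounds. Before each round, the earlier messages determine whether the protocol stops. If it continues, they also determine the next speaker and the finite alphabet of its message. The message is a function of the speaker's samples and of the earlier messages.

A message from an alphabet of size $k$ costs $\log k$ bits, and in every execution each processor spends at most $b$ bits. Let $\Pi$ be the transcript. The protocols of [1] are those in which processors $1,\dots,m$ speak once each, in that order.

**Theorem 8.** *Suppose the sample sets are independent given $W$. Suppose also that, for some $a\in[0,1]$ and some distributions $Q_1,\dots,Q_m$,*

$$
P_{X_{(i)}|W=w}\ge a\,Q_i\qquad\text{for all } i \text{ and } w. \tag{4}
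$$

*Then every protocol satisfies*

$$
I(W;\Pi)\le\min\{I(W;\mathbf X),\ (1-a)\,mb\}.
$$

*In particular, this holds with $a=\alpha^n$ if each sample set consists of $n$ independent draws from $P_w$ given $W=w$, where $dP_w/dP_{w'}\ge\alpha$ for all $w,w'$.*

*Proof.* The first bound holds because $\Pi$ is a function of $\mathbf X$.

By (4), we can write $P_{X_{(i)}|W=w}=aQ_i+(1-a)R_{i,w}$ with probability kernels $R_{i,w}$. We may therefore generate the samples as follows. Independently of $W$, put each $i$ in a set $\mathcal S$ with probability $a$, independently across $i$. Then draw the sample sets independently, from $Q_i$ if $i\in\mathcal S$ and from $R_{i,W}$ otherwise. The variable $U=(\mathcal S,X_{\mathcal S})$ is independent of $W$.

Given $U$, at most $2^{b|\mathcal S^c|}$ transcripts are possible. To see this, run the protocol by computing the messages of the processors in $\mathcal S$ and guessing all other messages uniformly at random. Each possible transcript is produced with probability at least $2^{-b|\mathcal S^c|}$, and these probabilities sum to at most $1$. Hence

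$$
I(W;\Pi)\le I(W;\Pi,U)=I(W;\Pi|U)\le H(\Pi|U)\le b\,\mathbb E|\mathcal S^c|=(1-a)\,mb.
$$

For the last assertion, fix any $w_0$ and take $Q_i=P_{w_0}^{\otimes n}$. ∎

The last assertion, for processors that speak once each, is Theorem 8 of [1]. Randomized protocols obey the same bound: append all random seeds to $U$.

**Remark.** Under (4), the factor $1-a$ cannot be reduced. For an integer $b$, let $W$ be uniform on $[2^b-1]^m$. Let each processor see an erasure with probability $a$, and see $W$ otherwise. Processor $i$ sends the $i$th coordinate of $W$, or the erasure symbol. Then $I(W;\Pi)=(1-a)\,m\log(2^b-1)$, and the ratio of this to $(1-a)mb$ tends to $1$ as $b\to\infty$.

The weaker hypothesis (4) also improves the application given in [1].

**Example (hide-and-seek [17]).** Let $d\ge2$ and $0\le\delta\le\frac12$. For $w\in[d]$, let $P_w$ be the product distribution on $\{0,1\}^d$ in which coordinate $w$ has mean $\frac12+\delta$ and all other coordinates have mean $\frac12$. Each processor receives $n$ independent draws from $P_w$.

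**Corollary 1.** *In this example, for any number of rounds and any estimate $\widehat W=\psi(\Pi)$,*

$$
\max_{w\in[d]}\mathbb P_w[\widehat W\ne w]\ge1-\frac{\big[1-(1-2\delta)^n\big]mb+1}{\log d}.
$$

*Proof.* Since $P_w(x)\ge(1-2\delta)2^{-d}$, condition (4) holds with $a=(1-2\delta)^n$ and uniform $Q_i$. Let $W$ be uniform on $[d]$. Combine Theorem 8 with Theorem 1 for the zero–one distortion, taking $U$ constant and $\rho=1$, so that $L=1/d$. ∎

The corresponding bound in [1] allows one message per processor and has the larger coefficient $1-\big(\frac{1-2\delta}{1+2\delta}\big)^n$.

## VI. Conclusion

We have proved all eight theorems of [1] from Jensen's inequality and the basic properties of mutual information.

- Theorems 1–3 and 5 follow by substituting test functions into one change-of-measure inequality.
- Theorem 4 is two applications of one channel lemma. Theorems 6 and 7 follow from it by grouping processors, summing, and conditioning.
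- Theorem 8 is a cutset bound for a random cut. The proof uses no contraction coefficient and does not depend on the order or number of messages. It therefore extends the bound of [1] to multi-round protocols.

The random cut relies on the minorization (4). It does not give multi-round bounds in terms of general strong data processing constants.
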